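\documentclass[fontsize=12pt,a4paper,headings=normal,twoside=false,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vv}{\bar{\mathbf{v}}}
\newcommand{\Net}{\mathbf{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
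\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\range}{range}

\title{Mass action systems: a sharp inertia criterion for local Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a positive steady state, the Jacobian of a mass action system is the product of a matrix $B$, which depends only on the fluxes, and an arbitrary positive diagonal matrix. Let $A$ be an $n\times n$ principal submatrix of $B$. Suppose that, for two positive diagonal matrices $D_1,D_2$, the stable eigenvalues of $AD_1$ and the unstable eigenvalues of $AD_2$ together number more than $n$. We prove that a simple, nonresonant pair of eigenvalues then crosses the imaginary axis transversally, and that an analytic branch of periodic orbits bifurcates. No rank or invertibility assumption is needed. This strengthens a theorem of Vassena and, together with a counterexample in the case of equality, settles his question $Q^*$. We also characterize the networks that possess a Hopf point. Under a condition on principal minors, which all weakly reversible and all fully-open networks satisfy, the remaining eigenvalues can be kept off the imaginary axis. Without such a condition this can be impossible.
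\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

To apply the local Hopf theorem, one has to find a simple pair of imaginary eigenvalues, show that it crosses the axis with nonzero speed, and control the rest of the spectrum. For reaction networks this is usually done with Hurwitz determinants, one network at a time; see for instance \cite{CMS19,BaBo23}.

Vassena \cite{Vas} proposed a shortcut. In Clarke's parametrization \cite{Clarke}, the Jacobian at a steady state is a product $AD$, where the positive diagonal matrix $D$ can be chosen freely. The main result \cite[Theorem 5.2]{Vas} asserts the existence of periodic orbits if the network has full rank, $A$ is invertible, and
\begin{equation}\label{eq:old}
\operatorname{inertia}AD_1\neq\operatorname{inertia}AD_2
\end{equation}
for two positive diagonal matrices. Blokhuis, Stadler and Vassena \cite[Theorem 2.4]{BSV} extended this to invertible principal submatrices in nondegenerate networks. Both works use global Hopf bifurcation \cite{AY78,CMY78,Fiedler85}. That theory needs a path of invertible Jacobians, and it gives neither simplicity nor transversality. Accordingly, \cite{Vas} leaves open the following question, called $Q^*$ there. If $A$ is invertible and \eqref{eq:old} holds, can $D_1$ be joined to $D_2$ by a path along which a simple pair of eigenvalues of $AD$ crosses the imaginary axis transversally?

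We show that the right hypothesis, for an $n\times n$ matrix $A$, is
\begin{equation}\label{eq:new}
\sigma^-(AD_1)+\sigma^+(AD_2)>n,
\end{equation}
where $\sigma^-$ and $\sigma^+$ count the eigenvalues with negative and with positive real part. If $AD_1$ and $AD_2$ have no eigenvalue on the imaginary axis, then \eqref{eq:old} and \eqref{eq:new} are equivalent, up to exchanging $D_1$ and $D_2$. Both criteria of \cite[Corollary 5.3]{Vas} imply \eqref{eq:new}. Our results are the following.

\begin{enumerate}
\item Inequality \eqref{eq:new}, for any principal submatrix in any network, gives a simple, nonresonant, transversal crossing and an analytic branch of periodic orbits (Theorem \ref{thm:main}). The matrix $A$ may be singular, and all steady states may be degenerate. In particular, $Q^*$ has a positive answer under \eqref{eq:new}.
\item The inequality is sharp. Example I is a bimolecular network of full rank, with invertible $A$, that satisfies \eqref{eq:old} and has equality in \eqref{eq:new}. It has no periodic orbit for any rate constants. So \eqref{eq:old} must be read as a net change of stability in \cite[Theorem 5.2]{Vas}, and the literal form of $Q^*$ has a negative answer.
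\item A version of \eqref{eq:new} that counts only the eigenvalues in a region of $\CC\setminus\{0\}$ is necessary and sufficient for a Hopf point. Without explicit autocatalysis, it suffices to vary $D$ at one flux vector (Theorem \ref{thm:char}).
\item If suitable principal minors do not vanish identically, the crossing pair can be made the only spectrum on the imaginary axis (Theorem \ref{thm:classical}). Example II shows that this fails in general.
\end{enumerate}

The proofs use three observations. First, $\det(\ii\diag(y)-A)$ is affine in each variable $y_m$. This determinant is familiar from the theory of $D$-stability, see \cite{Kushel}. We show that its degenerate zeros carry no winding number, so that they cannot account for a net crossing. Second, the top Hurwitz determinant of $AD$ is square-free under our condition on minors, and this can be seen without computing it. Third, the rate constants can absorb the mean value of the periodic boundary value problem, which makes zero eigenvalues harmless.

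Sections \ref{sec:rn} and \ref{sec:jac} fix the setting. Section \ref{sec:la} contains the linear algebra, including the answer to $Q^*$. Section \ref{sec:main} proves the theorems on networks and derives two criteria. Section \ref{sec:ex} gives three examples, and Section \ref{sec:conclusion} discusses the limits of the results.

\section{Reaction networks}\label{sec:rn}

We largely keep the notation of \cite{Vas}. A network $\Net=(S,R)$ has species $X_1,\dots,X_{|S|}$ and reactions
\[
j:\qquad \sum_m s^j_mX_m\longrightarrow\sum_m\tilde s^j_mX_m,\qquad j\in R,
\]
with nonnegative integer vectors $s^j,\tilde s^j$. Every species takes part in some reaction. The \emph{stoichiometric matrix} $N$ has columns $\tilde s^j-s^j$, and the \emph{kinetic matrix} $Y$ has columns $s^j$. For rate constants $a_j>0$, the mass action system is
\begin{equation}\label{eq:ode}
\dot x=N\mathbf r(x),\qquad r_j(x)=a_jx^{s^j}:=a_j\prod_m x_m^{s^j_m}.
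\end{equation}
Its solutions stay in translates of $\range N$. We say that $\Net$ has \emph{full rank} if $\rank N=|S|$.

A reaction is \emph{explicitly autocatalytic} if some species occurs on both of its sides. The network is \emph{fully open} if it contains $0\to X_m$ and $X_m\to0$ for all $m$. It is \emph{weakly reversible} if every edge of the directed graph with edges $s^j\to\tilde s^j$ lies on a directed cycle. Throughout we assume that $\Net$ is \emph{consistent}, that is, the cone of \emph{flux vectors}
\[
\mathcal F:=\{\mathbf v\in\R^{|R|}_{>0}: N\mathbf v=0\}
\]
is not empty. Otherwise there are no positive steady states.

\section{Jacobian parametrization}\label{sec:jac}

Let $\Theta:=\R^{|S|}_{>0}\times\mathcal F$, an open subset of $\R^{|S|}\times\ker N$. For $\theta=(\bar x,\vv)\in\Theta$, the rate constants $a_j=\bar v_j/\bar x^{s^j}$ make $\bar x$ a steady state of \eqref{eq:ode}. Every positive steady state, for every choice of rate constants, arises in this way. Differentiation gives Clarke's formula \cite{Clarke}
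\begin{equation}\label{eq:jac}
Jac(\theta)=B(\vv)\diag(1/\bar x),\qquad B(\vv):=N\diag(\vv)Y^T.
\end{equation}

An eigenvalue is \emph{simple} if its algebraic multiplicity is one. An eigenvalue $\ii\omega$ with $\omega>0$ is \emph{nonresonant} if $\ii k\omega$ is not an eigenvalue for any integer $k\ge2$. Zero eigenvalues are allowed.

\begin{definition}[Hopf points]\label{def:hopf}
A point $\theta^*\in\Theta$ is a \emph{Hopf point} if $Jac(\theta^*)$ has a simple nonresonant eigenvalue $\ii\omega$, and the real part of its analytic continuation $\lambda(\theta)$ takes both signs in every neighborhood of $\theta^*$. The Hopf point is \emph{transversal} if $\partial_{\bar x}\re\lambda(\theta^*)\ne0$. It is \emph{classical} if it is transversal and $\pm\ii\omega$ are the only eigenvalues of $Jac(\theta^*)|_{\range N}$ with zero real part.
\end{definition}

At a classical Hopf point, move $\bar x$ along a suitable line and use the coordinates $x-\bar x\in\range N$. Then the hypotheses of the textbook Hopf theorem \cite{GH} hold: one simple pair crosses with nonzero speed, and no other eigenvalue is on the imaginary axis.

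\section{Linear algebra: net crossings and simple imaginary pairs}\label{sec:la}

In this section $A$ is any real $n\times n$ matrix, and $A_x:=A\diag(1/x)$ for $x\in\R^n_{>0}$. Eigenvalues and roots are counted with multiplicity. For an index set $\kappa$, the corresponding principal submatrix is $A[\kappa]$.

\begin{definition}[Hopf vector]
A vector $x^*>0$ is a \emph{Hopf vector} of $A$ if $A_{x^*}$ has a simple nonresonant eigenvalue $\ii\omega$ whose continuation satisfies $\partial_x\re\lambda(x^*)\neq0$.
\end{definition}

Positive multiples of Hopf vectors are Hopf vectors. By \eqref{eq:jac}, $(\bar x,\vv)$ is a transversal Hopf point exactly when $\bar x$ is a Hopf vector of $B(\vv)$.

A \emph{window} is a bounded open set $U\subset\CC\setminus\{0\}$ that is invariant under $\lambda\mapsto-\bar\lambda$. Examples are annuli centered at $0$ and small discs centered at $\ii\omega$. Let $\sigma_U^\pm$ count the eigenvalues in $U$ with $\pm\re\lambda>0$, and put $\sig_U:=\sigma_U^+-\sigma_U^-$. The numbers $\sigma^\pm$ and $\sigma_U^\pm$ cannot decrease under small perturbations.

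\begin{definition}[Net crossing]\label{def:net}
A continuous path $J(t)$, $t\in[0,1]$, of real matrices has a \emph{net crossing} if there is a window $U$ such that no $J(t)$ has an eigenvalue on $\partial U$, and
\begin{equation}\label{eq:net}
\sigma^-_U(J(0))+\sigma^+_U(J(1))>n_U.
\end{equation}
Here $n_U$ is the number of eigenvalues of $J(t)$ in $U$, which does not depend on $t$.
\end{definition}

\begin{theorem}\label{thm:la}
Let $x(t)$, $t\in[0,1]$, be a continuous path in $\R^n_{>0}$. Assume one of the following.
\begin{enumerate}
\item[(i)] The path is a straight segment, and $\sigma^-(A_{x(0)})+\sigma^+(A_{x(1)})>n$.
\item[(ii)] The path $A_{x(t)}$ has a net crossing.
\end{enumerate}
Then every neighborhood of the path contains a Hopf vector of $A$. Conversely, every Hopf vector lies on a segment with a net crossing.
\end{theorem}

Thus $Q^*$ has a positive answer under \eqref{eq:new}, even for singular $A$. One joins $D_1$ to $D_2$ by a smooth path through $\diag(1/x^*)$, where $x^*$ is a Hopf vector, in a direction in which $\re\lambda$ has nonzero derivative.

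\subsection{The determinant as a multi-affine polynomial}

Put $p(z):=\det(\diag(z)-A)$. The eigenvalues of $A_x$ are the roots of $\lambda\mapsto p(\lambda x)$. We call a real polynomial \emph{monic multi-affine} if it has degree one in each of its variables and the product of all these variables has coefficient one. The polynomial $p$ is of this kind. Degrees in each variable add under multiplication. Hence the irreducible real factors of $p$ involve disjoint sets of variables and, after normalization, are monic multi-affine.

A factor $f$ is \emph{symmetric} if $f(-z)=\pm f(z)$. The roots of $f(\lambda x)$ are then invariant under $\lambda\mapsto-\bar\lambda$.

We use a standard dimension count \cite{BCR}. If $f,g$ are coprime real polynomials in $n$ variables, then $\{y\in\R^n:f(\ii y)=g(\ii y)=0\}$ has dimension at most $n-2$. Therefore the cone over this set, and its cylinder in any coordinate direction, lie in algebraic hypersurfaces. If $f$ is irreducible and not symmetric, we may take $g(z)=f(-z)$. Since $g(\ii y)=\overline{f(\ii y)}$, the count then applies to the whole real zero set of $f(\ii y)$.

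\begin{lemma}\label{lem:generic}
For almost every $x>0$, all eigenvalues $\ii\omega$, $\omega>0$, of $A_x$ are simple and nonresonant. If no diagonal entry of $A$ is zero, then for almost every $x$ there is no such eigenvalue.
\end{lemma}

\begin{proof}
Delete from $p$ all factors $z_m$, which contribute only zero roots. No remaining irreducible factor $f$ is homogeneous, since a homogeneous monic multi-affine polynomial is a monomial. Let $\mathcal E=\sum_m z_m\partial_m$. If $f$ divided $\mathcal Ep$, it would divide $\mathcal Ef$. If $f$ divided $p(kz)$ for some $k\ge2$, it would divide $f(kz)$. In both cases $f$ would be homogeneous. So $p$ is coprime to $\mathcal Ep$ and to each $p(kz)$, and the dimension count gives the first claim.

The coefficient of $\prod_{l\ne m}z_l$ in $\det(\diag(z)-A)$ is $-A_{mm}$. If these numbers are all nonzero, every irreducible factor contains monomials of two consecutive degrees. Then no factor is symmetric, and the dimension count gives the second claim.
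\end{proof}

For a monic multi-affine polynomial $p$, put
\[
q(y):=p(\ii y),\qquad V:=\{y\in\R^n_{>0}:q(y)=0\}.
\]
A zero $y\in V$ is \emph{regular} if the real-linear map $dq(y):\R^n\to\CC$ is onto.

\begin{lemma}\label{lem:regular}
Let $p(z)=\det(\diag(z)-A)$. If an open cone $\mathcal C\subset\R^n_{>0}$ contains a regular zero of $q$, then it contains a Hopf vector of $A$.
\end{lemma}

\begin{proof}
Let $y$ be the regular zero. After relabeling, the Jacobian determinant $\Delta:=\im(\overline{\partial_1q}\,\partial_2q)$ is nonzero at $y$. The real polynomial $G:=\im(\bar q\,\partial_2q)$ does not depend on $y_2$ and has degree at most two in $y_1$. Hence its discriminant
\[
\delta:=(\partial_1G)^2-2G\,\partial_1^2G
\]
is a polynomial in $y'=(y_3,\dots,y_n)$ alone. (It is Cayley's hyperdeterminant of $\re q$ and $\im q$, viewed as functions of $y_1,y_2$.) On $V$ we have $G=0$ and $\partial_1G=\Delta$. Thus
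\begin{equation}\label{eq:hyperdet}
\Delta(y)^2=\delta(y')\qquad\text{for all }y\in V.
\end{equation}
In particular, $\delta$ is not the zero polynomial.

Near $y$, the set $V$ is a graph over an open set of values $y'$. We move $y$ slightly within $V$, so that $\delta(ky')\ne0$ for all integers $k\ge1$. As $p(\lambda y)$ has finitely many roots, there is a largest integer $k\geq1$ with $ky\in V$. By \eqref{eq:hyperdet}, $ky$ is a regular zero. Replace $y$ by $ky$. Now $y\in\mathcal C$ is regular, and $\ii$ is a nonresonant eigenvalue of $A_y$. Both properties persist at nearby points of $V$, since eigenvalues are continuous.

Suppose that $dq(y)y=0$ at all these nearby points. Then the radial vector field is tangent to the manifold $V$, so $V$ contains a piece of a ray. This is impossible, again because $p(\lambda y)$ has finitely many roots. We may therefore assume $dq(y)y\ne0$, which says that the eigenvalue $\ii$ is simple. For $x$ near $y$, write $p(\mu x)=(\mu-\lambda(x))g(\mu,x)$ with $\lambda(y)=\ii$ and $g(\ii,y)\ne0$. Then $dq(y)=-g(\ii,y)\,d\lambda(y)$. So $d\lambda(y)$ maps onto $\CC$, and $\partial_x\re\lambda(y)\ne0$.
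\end{proof}

\begin{lemma}\label{lem:winding}
Let $p$ be monic multi-affine, irreducible and not symmetric. Let $Q\subset\R^n_{>0}$ be a product of open intervals that contains no regular zero of $q$. Then $q$ has winding number zero along every loop in $Q\setminus V$.
\end{lemma}

\begin{proof}
For $n=1$ the set $V$ is empty, so let $n\ge2$. By the dimension count, for almost every translate of $\eps\mathbb Z^n$ the axis-parallel grid lines miss $V$. For small $\eps$, the given loop is homotopic in $Q\setminus V$ to a loop of grid edges. As a cycle, such a loop is an integer combination of boundaries of grid squares in $Q$. So it suffices to treat one square.

If the square contains no zero of $q$, the winding number vanishes. Otherwise, take a zero as the origin of coordinates $(s,t)$ in the plane of the square. Then
\[
q=bs+ct+e\,st,\qquad b,c,e\in\CC.
\]
The zero is not regular, so after multiplying $q$ by a nonzero constant we may assume $b,c\in\R$. We claim that on this plane $q$ omits an open ray issuing from $0$, which forces winding number zero.

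If $e\in\R$ or $b=c=0$, the values of $q$ lie on a line through $0$, and the claim holds. Otherwise, $q$ takes a value $\tau e$ with $\tau\in\R$ only if $bs+ct=0$ and $st=\tau$. The product $st$ does not take both signs on a line through the origin. So $q$ omits one of the rays $\pm e\R_{>0}$.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proposition}\label{prop:count}
Let $\mathcal C\subset\R^n_{>0}$ be an open cone that contains no Hopf vector of $A$.
\begin{enumerate}
\item[(i)] If the segment from $x^0$ to $x^1$ lies in $\mathcal C$, then $\sigma^-(A_{x^0})+\sigma^+(A_{x^1})\le n$.
\item[(ii)] Let $U$ be a window, and let $\Omega\subset\mathcal C$ be an open ball such that no $A_x$, $x\in\Omega$, has an eigenvalue on $\partial U$. Then $\sig_U(A_x)$ is almost everywhere constant on $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reduction to one factor.} By Lemma \ref{lem:regular}, $q$ has no regular zero in $\mathcal C$. The same holds for each irreducible factor, in the projection of $\mathcal C$ to the variables of that factor. Indeed, a regular zero of one factor extends to a regular zero of $q$ in $\mathcal C$: choose the other variables so that the other factors do not vanish.

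Both claims concern the roots of $p(\lambda x)$ and are additive over the factors. A symmetric factor in $k$ variables satisfies $\sigma^\pm\le k/2$ and $\sig_U=0$. We may therefore assume that $p$ is an irreducible, nonsymmetric, monic multi-affine polynomial in $n$ variables, and that $q$ has no regular zero in $\mathcal C$. We write $\sigma^\pm(x)$ and $\sig_U(x)$ for the root counts of $p(\lambda x)$.

Let $p_\ell$ be the nonzero homogeneous part of $p$ of lowest degree $\ell$. Choose an algebraic hypersurface $\Sigma$ that contains $\{p_\ell=0\}$ and the cone over $V$. Consider a segment $x(t)=(1-t)x^0+tx^1$ in $\mathcal C$ with $x^0,x^1\notin\Sigma$. It meets $\Sigma$ finitely often. Hence
\[
F(\omega,t):=q(\omega x(t)),\qquad \omega>0,\quad 0\le t\le1,
\]
has finitely many zeros, all with $0<t<1$. By Lemma \ref{lem:winding}, $F$ has winding number zero around each of them.

\emph{Proof of (i).} Small perturbations do not decrease $\sigma^\pm$, so we may assume $x^0,x^1\notin\Sigma$. For small $\eps$, the total change of $\arg F$ around the rectangle $[\eps,1/\eps]\times[0,1]$ is zero. We examine its sides as $\eps\to0$.

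On the side $t=k$, where $k\in\{0,1\}$, factor $p(\lambda x^k)$ into linear factors. The change of argument for increasing $\omega$ tends to $\frac\pi2(\sigma^-(x^k)-\sigma^+(x^k))$.

On the side $\omega=1/\eps$, the function $(\ii\omega)^{-n}F$ tends uniformly to $\prod_mx_m(t)>0$. So the change tends to zero.

On the side $\omega=\eps$, the function $(\ii\eps)^{-\ell}F$ is a polynomial in $t$ of degree at most $n$. It converges to $p_\ell(x(t))$, a nonzero polynomial of degree at most $\ell$. So at most $\ell$ of its roots stay bounded, and the others tend to infinity. As $t$ runs through $[0,1]$, a bounded root changes the argument by at most $\pi$, and each other root changes it by $o(1)$.

Together, these facts give
\[
\big(\sigma^-(x^0)-\sigma^+(x^0)\big)+\big(\sigma^+(x^1)-\sigma^-(x^1)\big)\le2\ell.
\]
Off $\Sigma$ there are exactly $\ell$ zero roots and no other roots on the imaginary axis, so $\sigma^-+\sigma^+=n-\ell$ at both endpoints. The inequality becomes $2\sigma^-(x^0)+2\sigma^+(x^1)-2(n-\ell)\le2\ell$, which is (i).

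\emph{Proof of (ii).} Let $x^0,x^1\in\Omega\setminus\Sigma$. Label the roots of $p(\lambda x(t))$ continuously as $\lambda_1(t),\dots,\lambda_n(t)$. Then
\[
F(\omega,t)=\prod_mx_m(t)\,\prod_k\big(\ii\omega-\lambda_k(t)\big).
\]
Around a zero $(\omega^*,t^*)$, take the rectangle $|\omega-\omega^*|\le\eps$, $|t-t^*|\le\eps'$, choosing first $\eps$ and then $\eps'$ small. Factors with $\lambda_k(t^*)\ne\ii\omega^*$ do not vanish on it. For each other factor, the imaginary part has sign $\pm$ on the side $\omega=\omega^*\pm\eps$, and the real part is a nonzero constant on each of the sides $t=t^*\pm\eps'$. With a suitable orientation of the rectangle, the winding number of this factor is thus
\[
\tfrac12\big(\sign\re\lambda_k(t^*+\eps')-\sign\re\lambda_k(t^*-\eps')\big).
\]
These numbers add up to zero. So equally many roots pass through $\ii\omega^*$ in the two directions. By conjugation the same holds at $-\ii\omega^*$. Roots in $U$ neither leave $U$ nor pass through $0$. Therefore $\sig_U(x^0)=\sig_U(x^1)$.
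\end{proof}

\begin{lemma}\label{lem:path}
Let $J(\theta)$ be a real matrix depending continuously on $\theta$ in an open subset of a Euclidean space. Let $U$ be a window, and let $\theta(t)$ be a continuous path along which no eigenvalue lies on $\partial U$. If every point of the path has a neighborhood in which $\sig_U(J(\theta))$ is almost everywhere constant, then \eqref{eq:net} fails.
\end{lemma}

\begin{proof}
The path is connected, so all these constants equal one number $\nu$. As $\sigma_U^++\sigma_U^-\le n_U$, we get $2\sigma_U^\pm\le n_U\pm\nu$ almost everywhere near the path. By semicontinuity, these bounds hold on the path too. Add the bound for $\sigma_U^-$ at $t=0$ to the bound for $\sigma_U^+$ at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:la}]
If an open neighborhood of the path contains no Hopf vector, neither does the cone it generates. Then Proposition \ref{prop:count}(i) excludes (i), while Proposition \ref{prop:count}(ii) and Lemma \ref{lem:path} exclude (ii). For the converse, take a short segment through the Hopf vector along which $\re\lambda$ has positive derivative, and let $U$ be a small disc centered at $\ii\omega$.
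\end{proof}

\subsection{Removing the other eigenvalues from the axis}

Put $m_\kappa:=\det(-A[\kappa])$, $m_\emptyset:=1$ and $d^\kappa:=\prod_{l\in\kappa}d_l$. If $m_\kappa=0$ for all $|\kappa|>r$, then the characteristic polynomial of $A\diag(d)$ is $\lambda^{n-r}\chi(\lambda;d)$, where
\begin{equation}\label{eq:chi}
\chi(\lambda;d):=\sum_{|\kappa|\le r}m_\kappa d^\kappa\lambda^{r-|\kappa|}.
\end{equation}
With the roots $\lambda_1,\dots,\lambda_r$ of $\chi$, define
\[
H(d):=\prod_a\lambda_a\prod_{a<b}(\lambda_a+\lambda_b).
\]
This is a homogeneous polynomial in $d$. By Orlando's formula it is the top Hurwitz determinant, up to sign, but we shall not need that fact.

\begin{proposition}\label{prop:squarefree}
Assume that $m_\kappa=0$ for $|\kappa|>r$, and that there is a set $\kappa_0$ of $r$ indices with $m_\kappa\ne0$ for all $\kappa\subseteq\kappa_0$. Then $H$ is nonzero and square-free.

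Moreover, for almost all pairs of endpoints, the segment $d(t)$ joining them has the following property. Whenever $\chi(\cdot\,;d(t^*))$ has roots $\pm\ii\omega$ with $\omega>0$, they are simple, they cross the imaginary axis with nonzero speed, and no other root lies on the axis.
\end{proposition}

\begin{proof}
We prove the first claim by induction on $r$, for arbitrary real coefficients $m_\kappa$ with $m_\emptyset=1$ that satisfy the assumption. For $r=0$ we have $H=1$, and for $r=1$ the polynomial $H$ is a nonzero linear form.

Let $r\ge2$. For nonempty $K\subseteq\kappa_0$, define $\chi_K$ and $H_K$ from the coefficients $m_{K\cup\kappa}/m_K$, where $\kappa\cap K=\emptyset$, with $r-|K|$ in place of $r$. By induction, $H_K$ is nonzero and square-free. It does not involve the variables $d_l$, $l\in K$.

Multiply these variables by $T$ and let $T\to\infty$. Then $T^{-|K|}\chi(\lambda)$ tends to $m_Kd^K\chi_K(\lambda)$, while
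\[
T^{-r}\chi(T\mu)\longrightarrow\mu^{r-|K|}\sum_{\kappa\subseteq K}m_\kappa d^\kappa\mu^{|K|-|\kappa|}.
\]
So $r-|K|$ roots of $\chi$ converge to the roots of $\chi_K$. The other roots, divided by $T$, converge to the roots of the last sum. Fix distinct $k,l\in\kappa_0$. It follows that the part of $H$ of highest degree in $d_k$ is
\begin{equation}\label{eq:top1}
\pm(m_kd_k)^r\,H_{\{k\}},
\end{equation}
and that its part of highest joint degree in $d_k,d_l$ is
\begin{equation}\label{eq:top2}
\pm(m_kd_k+m_ld_l)\,(m_{\{k,l\}}d_kd_l)^{r-1}\,H_{\{k,l\}}.
\end{equation}

Suppose that $h^2$ divides $H$, where $h$ has degree $e\ge1$. As a factor of $H$, the polynomial $h$ is homogeneous. By \eqref{eq:top1}, the square of its leading coefficient in $d_k$ divides $H_{\{k\}}$. So this coefficient is constant, and $h$ contains the monomial $d_k^e$. Likewise it contains $d_l^e$. The part of $h$ of highest joint degree in $d_k,d_l$ is therefore a binary form of degree $e$, divisible by neither $d_k$ nor $d_l$. Its square divides \eqref{eq:top2}, hence it divides $m_kd_k+m_ld_l$. This is impossible, and the first claim follows.

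Since $H$ is square-free, $t\mapsto H(d(t))$ has only simple zeros for almost all pairs of endpoints. Let $C(t)$ be the companion matrix of $\chi(\cdot\,;d(t))$. Let $C^{[2]}$ act on $\bigwedge^2\CC^r$ by $\xi\wedge\zeta\mapsto C\xi\wedge\zeta+\xi\wedge C\zeta$. Then $H=\det C\cdot\det C^{[2]}$. At $t^*$, eigenvectors $\xi_\pm$ for $\pm\ii\omega$ give the kernel vector $\xi_+\wedge\xi_-$ of $C^{[2]}$. As the zero of $H$ is simple, $C(t^*)$ is invertible and the kernel of $C^{[2]}(t^*)$ has dimension one.

A different imaginary pair would give a second kernel vector. So would a multiple pair. Indeed, a companion matrix has one Jordan block per eigenvalue, so there would be vectors $\xi'_\pm$ with $(C\mp\ii\omega)\xi'_\pm=\xi_\pm$, and $\xi_+'\wedge\xi_--\xi_+\wedge\xi'_-$ would lie in the kernel. Thus the pair is simple and alone on the axis. Near $t^*$, the function $H(d(t))$ is $2\re\lambda(t)$ times an analytic function. Hence $\re\lambda'(t^*)\ne0$.
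\end{proof}

\section{Nonlinear dynamics: three theorems and two criteria}\label{sec:main}

We first show that every Hopf point produces periodic orbits. The argument is the implicit function proof of the Hopf theorem, as in Crandall and Rabinowitz \cite{CR77}, with one change. We prescribe the time averages of the concentrations and of the reaction rates, and we determine the rate constants afterwards. The constant Fourier mode then drops out, and with it the need for an invertible Jacobian.

\begin{lemma}\label{lem:hopf}
Let $\theta^*=(\bar x^*,\vv^*)$ be a Hopf point with eigenvalue $\ii\omega^*$. Then there are rate constants converging to those of $\theta^*$, and corresponding positive nonstationary periodic solutions of \eqref{eq:ode} converging to $\bar x^*$, with periods converging to $2\pi/\omega^*$. If $\theta^*$ is transversal, there is an analytic branch of such solutions, parametrized by their amplitude.
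\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the mean over $[0,2\pi]$. Let $C^k_0$ be the Banach space of $2\pi$-periodic $C^k$ functions $u:\R\to\R^{|S|}$ with $\langle u\rangle=0$. For $\theta=(\bar x,\vv)$ and small $u\in C_0^1$, put
\[
\Phi(u,\theta):=\diag(1/\bar x)\,N\left(\bar v_j\,\frac{(\mathbf 1+u)^{s^j}}{\langle(\mathbf 1+u)^{s^j}\rangle}\right)_{j\in R}.
\]
Because $N\vv=0$, this analytic map takes values in $C^0_0$ and satisfies $\Phi(0,\theta)=0$. Its derivative in $u$ at $0$ is multiplication by $J(\theta):=\diag(1/\bar x)B(\vv)$, a matrix similar to $Jac(\theta)$. If $\omega u'=\Phi(u,\theta)$, then
\[
x_m(t):=\bar x_m\big(1+u_m(\omega t)\big)
\quad\text{solves \eqref{eq:ode} with}\quad
a_j:=\frac{\bar v_j}{\bar x^{s^j}\langle(\mathbf 1+u)^{s^j}\rangle}>0.
\]

Choose right and left eigenvectors $\xi(\theta),\eta(\theta)$ of $J(\theta)$ for $\lambda(\theta)$, analytic in $\theta$, with $\eta^T\xi=1$. We introduce an auxiliary real unknown $\rho$ and consider, for $w=w(\tau)\in C_0^1$, the system
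\begin{equation}\label{eq:bvp}
\omega w'-\eps^{-1}\Phi(\eps w,\theta)+\rho\re(\xi e^{\ii\tau})=0,\qquad 2\langle e^{-\ii\tau}\eta^Tw\rangle=1.
\end{equation}
It extends analytically to $\eps=0$. There it has the solution $w=\re(\xi e^{\ii\tau})$, $\rho+\ii\omega=\lambda(\theta)$. Its derivative with respect to $(w,\omega,\rho)$ at $\eps=0$, $\theta=\theta^*$ is
\[
(\hat w,\hat\omega,\hat\rho)\longmapsto\Big(\omega^*\hat w'-J\hat w+\re\big((\hat\rho+\ii\hat\omega)\xi e^{\ii\tau}\big),\;2\langle e^{-\ii\tau}\eta^T\hat w\rangle\Big).
\]
Differentiation is an isomorphism $C_0^1\to C_0^0$. So this map $C^1_0\times\R^2\to C^0_0\times\CC$ is a compact perturbation of an isomorphism.

The map is also injective. Consider a kernel element, and let $\hat w_k$, $k\neq0$, be the Fourier coefficients of $\hat w$. The first mode reads $(\ii\omega^*-J)\hat w_1+\frac12(\hat\rho+\ii\hat\omega)\xi=0$. Applying $\eta^T$ gives $\hat\rho=\hat\omega=0$. Then $\hat w_1\in\CC\xi$ and $\eta^T\hat w_1=0$, so $\hat w_1=0$. Nonresonance gives $\hat w_k=0$ for $k\ge2$, and the negative modes vanish because $\hat w$ is real.

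The implicit function theorem now solves \eqref{eq:bvp} for $(w,\omega,\rho)$, analytically in $(\eps,\theta)$, and
\[
\rho(0,\theta)=\re\lambda(\theta).
\]
Every zero of $\rho$ with $\eps\ne0$ gives a nonstationary periodic solution, through $u=\eps w$. In any small ball around $\theta^*$, the function $\rho(0,\cdot)$ takes both signs. For small $\eps$ the same is true of $\rho(\eps,\cdot)$, which therefore has a zero in the ball. In the transversal case, restrict $\theta$ to a line along which $\re\lambda$ has nonzero derivative. The implicit function theorem then solves $\rho=0$ for $\theta$ as an analytic function of $\eps$.
\end{proof}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $\Net$ be any network with a flux vector $\vv$, and let $A$ be an $n\times n$ principal submatrix of $B(\vv)$, possibly $B(\vv)$ itself. Assume that there are positive diagonal matrices $D_1,D_2$ with
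\[
\sigma^-(AD_1)+\sigma^+(AD_2)>n.
\]
Then $\Net$ has a transversal Hopf point $(\bar x,\vv)$. An analytic branch of positive nonstationary periodic solutions of \eqref{eq:ode} bifurcates from it.
\end{theorem}

\begin{proof}
Order the species so that $A$ is the leading block of $B(\vv)$. By Theorem \ref{thm:la}(i), $A$ has a Hopf vector. Hence some path $A\diag(d(t))$ has a net crossing. The block triangular matrix $B(\vv)\diag(d(t),0,\dots,0)$ has the same nonzero eigenvalues as $A\diag(d(t))$, and the window may be taken to be a disc away from $0$. So $B(\vv)\diag(d(t),\eps,\dots,\eps)$ has a net crossing for small $\eps>0$. By Theorem \ref{thm:la}(ii), $B(\vv)$ has a Hopf vector $\bar x$. Lemma \ref{lem:hopf} completes the proof.
\end{proof}

Next we let all rate constants vary, and we obtain a converse.

\begin{theorem}\label{thm:char}
For every network $\Net$, the following are equivalent. They imply that \eqref{eq:ode} has positive nonstationary periodic solutions for some rate constants.
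\begin{enumerate}
\item[(a)] $Jac(\theta(t))$ has a net crossing for some continuous path $\theta(t)$ in $\Theta$.
\item[(b)] $\Net$ has a Hopf point.
\end{enumerate}
The next two statements are also equivalent to each other, and they imply (a) and (b).
\begin{enumerate}
\item[(c)] There is a net crossing along a path on which $\vv$ is constant.
\item[(d)] $\Net$ has a transversal Hopf point.
\end{enumerate}
If no reaction is explicitly autocatalytic, all four statements are equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{thm:la} gives (c)$\Leftrightarrow$(d), and (d)$\Rightarrow$(b) is trivial. Periodic solutions follow from (b) by Lemma \ref{lem:hopf}. For (b)$\Rightarrow$(a), join two points near the Hopf point at which $\re\lambda$ has opposite signs, and take a small disc centered at $\ii\omega$ as the window.

(a)$\Rightarrow$(b). Assume that there is no Hopf point. Let $U$ be the window of the net crossing, and let $(x^0,\mathbf v^0)$ be any point of the path. Choose balls $\Omega\ni x^0$ and $\Omega'\ni\mathbf v^0$ such that no eigenvalue lies on $\partial U$ for $\theta\in\Omega\times\Omega'$. No matrix $B(\mathbf v)$ has a Hopf vector. By Proposition \ref{prop:count}(ii), for each $\mathbf v\in\Omega'$ there is a number $\nu(\mathbf v)$ with $\sig_U=\nu(\mathbf v)$ for almost all $x\in\Omega$.

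By Lemma \ref{lem:generic}, choose $x^*\in\Omega$ such that all eigenvalues $\ii\omega$, $\omega>0$, of $Jac(x^*,\mathbf v^0)$ are simple and nonresonant. This point is not a Hopf point. So, near it, the real part of the continuation of each such eigenvalue is an analytic function that does not take both signs. Its sign is thus almost everywhere constant. Hence $\sig_U$ equals a constant $\nu$ almost everywhere near $(x^*,\mathbf v^0)$.

Fubini's theorem gives $\nu(\mathbf v)=\nu$ for almost all $\mathbf v$ near $\mathbf v^0$. A second application gives $\sig_U=\nu$ almost everywhere near $(x^0,\mathbf v^0)$. Now Lemma \ref{lem:path} contradicts (a).

(b)$\Rightarrow$(c), without explicit autocatalysis. By consistency, every species is a reactant of some reaction. Hence $B(\mathbf v)_{mm}=-\sum_jv_j(s_m^j)^2<0$ for all $\mathbf v\in\mathcal F$. Take a product $\Omega\times\Omega'$ of balls around the Hopf point on which $\lambda$ stays in a small disc $U$ centered at $\ii\omega$, and all other eigenvalues stay outside $\overline U$. The sets
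\[
\Omega'_\pm:=\{\mathbf v\in\Omega':\ \pm\re\lambda(x,\mathbf v)>0\text{ for some }x\in\Omega\}
\]
are open and nonempty. By the second claim of Lemma \ref{lem:generic}, they cover $\Omega'$. As $\Omega'$ is connected, they share a point $\vv$. At this flux vector, $\re\lambda(\cdot,\vv)$ takes both signs on $\Omega$, which gives (c).
\end{proof}

\begin{remark}[Conserved quantities]
Let $r$ be the largest order of a nonzero principal minor of $B(\vv)$. Suppose that all nonzero principal minors of order $r$ have the same sign. By \eqref{eq:chi}, $B(\vv)D$ then has exactly $r$ nonzero eigenvalues for every $D$. Taking an annulus as the window, we see that $\sigma^-(B(\vv)D_1)+\sigma^+(B(\vv)D_2)>r$ already implies (c).

In general, however, $n$ cannot be replaced by the rank in Theorem \ref{thm:main}. Consider $X_1+2X_2\to3X_2$, $X_2\to X_1$ with unit fluxes. The matrix $B(\vv)\diag(d)$ has the eigenvalues $0$ and $d_2-d_1$, so the sum in \eqref{eq:new} can equal $2$. The network has rank one and cannot oscillate.
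\end{remark}

For classical Hopf points we use the following condition.
\begin{enumerate}
\item[(M)] There is a set $\kappa_0$ of $\rank N$ species such that no principal minor of $B(\mathbf v)[\kappa_0]$ vanishes for all $\mathbf v\in\ker N$.
\end{enumerate}

\begin{theorem}\label{thm:classical}
Every fully-open network and every weakly reversible network satisfies (M). For any network that satisfies (M), the following hold.
\begin{enumerate}
\item[(i)] Every transversal Hopf point is a limit of classical Hopf points. In particular, the hypothesis of Theorem \ref{thm:main} gives a classical Hopf point.
\item[(ii)] Let $B(\vv)D|_{\range N}$ be invertible for all $D$ on the segment from $D_1$ to $D_2$. Suppose that all its eigenvalues have negative real part at $D_1$, and that one has positive real part at $D_2$. Then there is a classical Hopf point at which the other $\rank N-2$ eigenvalues have negative real part.
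\item[(iii)] Let $\Net$ have full rank and no explicitly autocatalytic reaction. Then the hypotheses of the textbook Hopf theorem hold along some smooth curve in $\Theta$ if and only if \eqref{eq:new} holds for $A=B(\vv)$ and some $\vv,D_1,D_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In a fully-open network, let $v_j=1$ on the reactions $0\to X_m$ and $X_m\to0$, and $v_j=0$ otherwise. Then $\mathbf v\in\ker N$ and $B(\mathbf v)=-\operatorname{Id}$, which proves (M).

In a weakly reversible network, let $\mathbf v$ be the sum of the indicator vectors of all directed cycles. This is a complex-balanced flux in the sense of \cite{HJ72}: $\mathbf v>0$, and $\sum_jv_j(\phi(\tilde s^j)-\phi(s^j))=0$ for every function $\phi$. Linear functions $\phi$ give $N\mathbf v=0$. The function $\phi(s)=(u\cdot s)^2$ gives the well-known identity
\[
u^TB(\mathbf v)u=-\tfrac12\sum_jv_j\big(u\cdot(\tilde s^j-s^j)\big)^2.
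\]
Let $\kappa_0$ index a basis of the rows of $N$. The right side is negative for all $u\ne0$ supported in $\kappa_0$. So all principal submatrices of $B(\mathbf v)[\kappa_0]$ are invertible, which proves (M).

Now assume (M), and put $r=\rank N$. The cone $\mathcal F$ is open in $\ker N$, so Proposition \ref{prop:squarefree} applies to $B(\mathbf v)$ for a dense set of flux vectors. The polynomial $\chi$ is the characteristic polynomial of $B(\mathbf v)\diag(d)|_{\range N}$. Given a flux vector and a segment $d(t)$, we can thus perturb the flux vector, and then the endpoints, so that every nonzero imaginary eigenvalue along the segment marks a classical Hopf point.

For (i), apply this to an arbitrarily short segment along which $\re\lambda$ changes sign. The sign change survives the perturbation. For (ii), note that the hypotheses survive as well, and take the first point of the segment at which an eigenvalue reaches the imaginary axis. This eigenvalue is not zero.

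In (iii), sufficiency follows from Theorem \ref{thm:main} and (i). For necessity, the bifurcation point is a Hopf point with no other eigenvalue on the imaginary axis. In the proof of (b)$\Rightarrow$(c) above, choose the balls so small that the other eigenvalues stay off the axis. We obtain $\vv,D_1,D_2$ for which the left side of \eqref{eq:new} equals $|S|+2$.
\end{proof}

For full rank, the invertibility in (ii) follows from the other hypotheses. We close the section with two criteria that involve no diagonal matrices. If an ordering of $\kappa$ makes all leading principal minors of $B[\kappa]$ nonzero, we call the ratios of consecutive leading minors, starting from the empty minor $1$, the \emph{pivots} of this ordering.

\begin{corollary}\label{cor:criteria}
Let $B=B(\vv)$, and let $\kappa_1,\kappa_2$ be two sets of species. Each of the following conditions implies the conclusion of Theorem \ref{thm:main}.
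\begin{enumerate}
\item \textbf{Spectral criterion:} $\sigma^-(B[\kappa_1])+\sigma^+(B[\kappa_2])>|\kappa_1\cup\kappa_2|$.
\item \textbf{Pivot criterion:} the number of negative pivots of some ordering of $\kappa_1$, plus the number of positive pivots of some ordering of $\kappa_2$, exceeds $|\kappa_1\cup\kappa_2|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A=B[\kappa_1\cup\kappa_2]$. Extend a positive diagonal matrix on $\kappa_k$ by sufficiently small positive entries to a matrix $D_k$ on $\kappa_1\cup\kappa_2$. By continuity, $\sigma^\pm(AD_k)\ge\sigma^\pm(B[\kappa_k]D_k[\kappa_k])$. For the first criterion, start from identity matrices.

For the second, use the scaling of Fisher and Fuller \cite{FF58}. Label the ordered set as $1,2,\dots$ and put $d_l=\eps^l$. Substitute $\lambda=\eps^l\mu$ in its characteristic polynomial \eqref{eq:chi}. The terms of lowest order in $\eps$ are those with $\kappa=\{1,\dots,l-1\}$ and $\kappa=\{1,\dots,l\}$. So there is an eigenvalue $\eps^l(\pi_l+o(1))$, where $\pi_l$ is the $l$-th pivot. For small $\eps$, the real parts of the eigenvalues thus have the signs of the pivots.
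\end{proof}

Criterion I of \cite{Vas} is a special case of the spectral criterion, with $\kappa_1=S$. Criterion II concerns an unstable matrix $B$ that has an ordering with only negative pivots, so it also gives \eqref{eq:new}. If in addition all principal minors of $B$ are nonzero, Theorem \ref{thm:classical}(ii) applies in both cases. A stable steady state then loses its stability in a classical Hopf bifurcation.

\section{Examples}\label{sec:ex}

\subsection{Example I: a change of inertia without periodic orbits}

Consider two food chains that share a resource:
\[
0\to Z,\qquad Z+X_j\to2X_j,\qquad X_j+W_j\to2W_j,\qquad W_j\to0,\qquad j=1,2.
\]
The network has full rank $5$. Give the inflow the flux $2$, and every other reaction the flux $1$. In the order $Z,X_1,W_1,X_2,W_2$,
\[
A=B(\vv)=\begin{pmatrix}
-2&-1&0&-1&0\\
1&0&-1&0&0\\
0&1&0&0&0\\
1&0&0&0&-1\\
0&0&0&1&0
\end{pmatrix}.
\]
This pattern, a chain of five species damped in the middle, is known from Jeffries' work on qualitative stability \cite{Jeffries}. For $D=\diag(1,1,1,1,d)$, the characteristic polynomial of $AD$ is
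\[
(\lambda^2+1)(\lambda^2+d)\left(\lambda+2+\frac{\lambda}{\lambda^2+1}+\frac{\lambda}{\lambda^2+d}\right).
\]
Away from its poles, the last factor has real part at least $2$ for $\re\lambda\ge0$. The poles are roots of the polynomial only if $d=1$, and then they are simple roots. So $AD$ has five stable eigenvalues for $d\ne1$. For $d=1$ it has three stable eigenvalues and the pair $\pm\ii$. Thus $A$ is invertible, \eqref{eq:old} holds, and the left side of \eqref{eq:new} can equal $n=5$.

Since $A+A^T$ is negative semidefinite, no matrix $AD$ has an eigenvalue with positive real part. No eigenvalue can cross the axis transversally, and the literal form of $Q^*$ fails.

\begin{proposition}
This network has no nonstationary periodic solution in $\R^5_{\ge0}$, for any rate constants.
\end{proposition}

\begin{proof}
The equations are
\[
\dot z=k-z(a_1x_1+a_2x_2),\qquad\dot x_j=x_j(a_jz-b_jw_j),\qquad\dot w_j=w_j(b_jx_j-c_j).
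\]
They have the positive steady state $\bar x_j=c_j/b_j$, $\bar z=k/(a_1\bar x_1+a_2\bar x_2)$, $\bar w_j=a_j\bar z/b_j$. Let $L$ be Volterra's function, the sum of $y-\bar y\log y$ over the five coordinates $y$. Then
\[
\dot L=-\frac{k(z-\bar z)^2}{z\bar z}.
\]
On a positive periodic solution we therefore have $z\equiv\bar z$, and hence
\[
\xi:=a_1(x_1-\bar x_1)=-a_2(x_2-\bar x_2).
\]
The equation for $\log w_1$ shows that $\xi$ has mean zero. If $\xi\equiv0$, the solution is stationary. Otherwise $\max\xi>0>\min\xi$. At both extrema we have $\dot x_j=0$, hence $w_j=\bar w_j$, and
\[
\ddot\xi=-b_1^2\bar w_1x_1\xi=-b_2^2\bar w_2x_2\xi.
\]
So $x_1/x_2$ has the same value at both extrema. But $x_1/x_2$ is a strictly increasing function of $\xi$, a contradiction.

On a periodic solution in the boundary of the orthant, $z$ is positive and every other coordinate is either positive or identically zero. If exactly one of $x_j,w_j$ vanished, the other would be strictly monotone. So a whole chain is absent. If both chains are absent, then $\dot z=k>0$, which is impossible. If one is absent, Volterra's function for the remaining three species shows that $z$ is constant. Then the other two coordinates are constant too.
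\end{proof}

Hence \cite[Theorem 5.2]{Vas} needs more than \eqref{eq:old} when eigenvalues merely touch the axis. The same proviso applies to the mass action case of \cite[Theorem 2.4]{BSV}. The two criteria of \cite{Vas} are not affected.

\subsection{Example II: two pairs that always cross together}

Let
\[
A=\begin{pmatrix}
-1&2&1&0\\
-2&1&1&0\\
-1&-1&0&1\\
0&0&-1&0
\end{pmatrix}.
\]
The characteristic polynomial of $A\diag(d)$ is
\[
\big(\lambda^2+(d_1-d_2)\lambda+3d_1d_2\big)\big(\lambda^2+d_3d_4\big)+(d_1+d_2)d_3\lambda^2.
\]
It has no root in common with $\lambda(\lambda^2+d_3d_4)$. So every eigenvalue satisfies
\[
\lambda+\frac{3d_1d_2}{\lambda}+\frac{(d_1+d_2)d_3\lambda}{\lambda^2+d_3d_4}=d_2-d_1.
\]
The real part of each term on the left has the sign of $\re\lambda$. Therefore the real parts of all four eigenvalues have the sign of $d_2-d_1$.

To realize $A$, write its $m$-th row as $\alpha_m^+-\alpha_m^-$, with positive and negative parts $\alpha_m^\pm$. Let $e_m$ be the $m$-th unit vector, and take the eight reactions
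\[
\alpha_m^++e_m\longrightarrow\alpha_m^++2e_m,\qquad\alpha_m^-+e_m\longrightarrow\alpha_m^-,\qquad m=1,\dots,4.
\]
A flux vector assigns one value $c_m>0$ to both reactions with index $m$, and $B(\vv)=\diag(c)A$. So every Jacobian is similar to some $A\diag(d)$.

The hypothesis of Theorem \ref{thm:main} holds. For $c=(2,1,1,1)$ the matrix $B(\vv)$ is stable and has a positive diagonal entry, so even Criterion I of \cite{Vas} holds. Yet the network has no classical Hopf point. Thus nonresonance cannot be strengthened in Theorem \ref{thm:main} to the absence of other imaginary eigenvalues, and (M) cannot be dropped from Theorem \ref{thm:classical}(i) and (ii).

\subsection{Example III: all steady states are degenerate}

Consider the full-rank network
\begin{align*}
0&\to X_1,&X_1+X_2+X_3&\to X_2+X_3,\\
0&\to X_2,&X_2+X_3&\to X_3,\\
X_3&\to0,&X_1+X_2+2X_3&\to X_1+X_2+3X_3.
\end{align*}
A flux vector assigns one value $c_m>0$ to both reactions in line $m$, and
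\[
B(\vv)=\diag(c)A,\qquad A=\begin{pmatrix}-1&-1&-1\\0&-1&-1\\1&1&1\end{pmatrix}.
\]
The Jacobian is singular at every positive steady state. Its invertible principal submatrices are triangular, so their inertia does not change under diagonal scaling. Neither \cite[Theorem 5.2]{Vas} nor \cite[Theorem 2.4]{BSV} applies.

Take $c=(1,1,1)$. The characteristic polynomial of $A\diag(d)$ is
\[
\lambda\big(\lambda^2+(d_1+d_2-d_3)\lambda+d_1d_2\big).
\]
With $D_1=\operatorname{Id}$ and $D_2=\diag(1,1,3)$, inequality \eqref{eq:new} reads $2+2>3$. Theorem \ref{thm:main} gives an analytic branch of positive periodic solutions.

\section{Conclusion}\label{sec:conclusion}

A count of stable and unstable eigenvalues at two diagonal scalings, inequality \eqref{eq:new}, produces a simple, nonresonant and transversal Hopf bifurcation in any mass action network. The threshold $n$ is optimal, and the localized count \eqref{eq:net} characterizes the networks with a Hopf point. Question $Q^*$ has a positive answer for a net change of inertia, and a negative answer in its literal form. Two matters lie beyond these results.

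\paragraph{Stability of the orbits.} Theorem \ref{thm:classical}(ii) provides points at which the first Lyapunov coefficient, if nonzero, decides the stability of the bifurcating orbits. Our hypotheses do not control this coefficient. For instance, take $2X_1\to3X_1$, $X_1+X_2\to2X_2$, $X_2\to0$, $2X_2\to X_2$, with fluxes $(2,2,1,1)$. Then $B(\vv)=\left(\begin{smallmatrix}2&-2\\2&-1\end{smallmatrix}\right)$ satisfies \eqref{eq:new}, and (M) holds. But the system is a planar Lotka--Volterra system, and such systems have no isolated periodic orbits \cite[Section 4.2]{HS98}.

\paragraph{Negative diagonals.} The matrix of Example II has zero and positive diagonal entries, which require explicit autocatalysis. We do not know whether (M) can be dropped from Theorem \ref{thm:classical}(iii). It would suffice to show that every invertible matrix with negative diagonal that satisfies \eqref{eq:new} has a Hopf vector with exactly one imaginary pair.

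\end{document}
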